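\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem*{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Joinings and mixing of von Neumann flows]{Joinings and mixing of von Neumann flows over two-dimensional rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study special flows over rotations of $\T^2$ under piecewise $C^2$ roof functions $f$ for which $\int f_x$ or $\int f_y$ is non-zero. All such flows over ergodic rotations are shown to be mildly mixing. For rotation vectors outside a set of Hausdorff dimension less than two, every ergodic self-joining is the product measure or the graph of an automorphism which lifts a translation. If both integrals are non-zero, every non-product ergodic joining with any other flow is moreover a finite extension. In that case the flow is also mixing, for almost every rotation and for every pair of quadratic irrationals from different fields. An example shows that the classification of self-joinings fails for some Liouville rotations.
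\end{abstract}

\maketitle

\section{Introduction}

Special flows whose roof function has jumps go back to von Neumann \cite{vN}. He showed that over an irrational rotation of the circle a piecewise smooth roof with $\int f'\neq0$ gives a weakly mixing flow. These flows are never mixing \cite{Ko}. When the rotation has bounded partial quotients, they have a variant of Ratner's property \cite{Ra} and are mildly mixing \cite{FL06}.

Fr\k{a}czek and Lema\'nczyk \cite{FL10} considered the two-dimensional version. The base is the rotation $T$ of $\T^2$ by $\omega=(\alpha,\beta)$. The roof $f$ is piecewise $C^2$ and satisfies the \emph{weak von Neumann condition}
\begin{equation}\label{weak}
\int_{\T^2}f_x\neq0\quad\text{or}\quad\int_{\T^2}f_y\neq0,
\end{equation}
or the \emph{strong von Neumann condition}
\begin{equation}\label{strong}
\int_{\T^2}f_x\neq0\quad\text{and}\quad\int_{\T^2}f_y\neq0.
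\end{equation}
Their main theorem gives a weak Ratner property under two restrictions. Both $\alpha$ and $\beta$ must have bounded partial quotients. The roof must be a sum $f_1(x)+f_2(y)$ with rationally independent jumps, up to a smooth term and a multiple of one explicit function. From this they deduce that every non-product ergodic joining of the special flow $T^f$ with another flow is a finite extension of that flow, and then that $T^f$ is mildly mixing. They also prove mixing under \eqref{strong} for an uncountable set of Liouville vectors, by a criterion of Fayad \cite{Fa}. Both sets of rotations have measure zero. They ask whether mixing is possible with bounded partial quotients.

The later work known to us concerns mostly flows over the circle. It includes Ratner properties for roofs of bounded variation \cite{Ka} and for singular roofs \cite{FK}, and disjointness of von Neumann flows with jumps of different size \cite{DK}. Zhai \cite{Zh} proves minimal self-joinings for Arnol'd flows, and points out that two-fold simplicity is unclear for typical von Neumann flows over the circle.

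In this paper we remove the restrictions on the roof and classify the joinings. The only arithmetic assumption is the discrepancy bound \eqref{D} below. It holds outside a set of Hausdorff dimension less than two, and for all ergodic rotations with algebraic coordinates. Under \eqref{D} and \eqref{weak}, \emph{every non-product ergodic joining of $T^f$ with a flow $T^g$, where $g$ is piecewise $C^2$ and $\int g=\int f$, is the graph of an isomorphism coming from a cohomology between $g$ and a translate of $f$} (Theorem~\ref{main}). In particular $T^f$ is two-fold simple. Under \eqref{D} and \eqref{strong}, the finite extension property of \cite{FL10} follows for every roof (Theorem~\ref{fej}). Some arithmetic assumption is needed for the classification: we construct a flow satisfying \eqref{strong} which is not simple (Theorem~\ref{counter}).

Mild mixing needs no such assumption. It holds for \emph{every} ergodic rotation and every piecewise $C^1$ roof satisfying \eqref{weak} (Theorem~\ref{mild}). Mixing holds for \emph{almost every} rotation, simultaneously for all piecewise $C^2$ roofs satisfying \eqref{strong}. It also holds whenever $\alpha,\beta$ are quadratic irrationals from different fields (Theorem~\ref{mixing} and Proposition~\ref{arith}). For instance, the flow under $1+\{x\}+\sqrt5\{y\}$ over the rotation by $(\sqrt2,\sqrt3)$ is mixing. This answers the question above within the class of the main theorem of \cite{FL10}.

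We do not prove the weak Ratner property itself, and our results on joinings do not cover the exceptional pairs of bounded type for which \eqref{D} fails. The basic idea is still Ratner's \cite{Ra,Ra2}: two generic orbits which differ by a time shift in one coordinate force an extra invariance of the joining. But instead of following arbitrary pairs of nearby points, we compare the returns of one generic orbit, and we bound the number of time shifts which can occur. Weak limits of off-diagonal joinings were used for von Neumann flows in \cite{FL04}. The final example uses the method of Anosov and Katok \cite{AK}.

\subsection{Plan of the paper}
Section~\ref{secnot} contains notation and estimates of Birkhoff sums. In Section~\ref{secmild} we show that weak limits of the flow are spread along its orbits, which gives mild mixing. The same fact is used in Section~\ref{secshift} to bound the number of time shifts. Joinings are classified in Section~\ref{secjoin}, and the finite extension property is deduced in Section~\ref{secfej}. Section~\ref{secmix}, on mixing, depends only on Sections~\ref{secnot} and~\ref{secmild}. The non-simple flow is built in Section~\ref{seccounter}. Section~\ref{secrem} lists what remains open.

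\section{Notation}\label{secnot}

We write $z=(x,y)$ and $Tz=z+\omega$. The rotation is ergodic, except in the intermediate steps of Section~\ref{seccounter}. We use the maximum distance $|\cdot|$ on $\T^2$. We write $\|t\|$ for the distance from $t$ to $\Z$, and $e(t)=e^{2\pi it}$. For a function $F$ on $\T^2$ put
\[
\Delta_uF=F(\cdot+u)-F,\qquad E_\delta F(x,y)=\frac1\delta\int_0^\delta F(x+t,y)\,dt .
\]
Constants denoted by $C$ depend only on $\omega$ and on the functions involved. A sequence of events holds \emph{with high probability} if its probability tends to one.

A function $f$ is \emph{piecewise $C^r$} if finitely many \emph{singular lines} $x=x_i$ and $y=y_i$, $1\le i\le N$, cut $\T^2$ into half-open rectangles on each of which $f$ has a $C^r$ extension to the closure. Roof functions are piecewise $C^1$ at least, and $\inf f>0$. Rescaling time, we assume in the proofs of Sections~\ref{secnot}--\ref{secmix} that $\int f=1$. Put
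\[
\ell(u)=u_1\int f_x+u_2\int f_y ,
\]
so that \eqref{weak} means $\ell\neq0$. Let $f^{(n)}$, $n\in\Z$, be the Birkhoff sums. By unique ergodicity, the Birkhoff averages of $f$, $f_x$ and $f_y$ converge uniformly. Let $J_i(y)$ be the jump of $f$ across $x=x_i$. It has bounded variation, and $\sum_i\int J_i=-\int f_x$. For $u=(u_1,0)$ with $u_1>0$ and $n\to\infty$,
\begin{equation}\label{jumps}
\Delta_uf^{(n)}(x,y)=nu_1\Big(\int f_x+o(1)\Big)+\sum_{\substack{1\le i\le N,\ 0\le k<n\\ x_i-k\alpha\in(x,x+u_1]}}J_i(y+k\beta).
\end{equation}

The special flow $T^f=(S_t)$ acts on $X=\{(z,s):0\le s<f(z)\}$ and preserves Lebesgue measure $\mu$. For any $s\in\R$ put $[z,s]=S_s(z,0)$, so that $[z,s]=[T^nz,s-f^{(n)}(z)]$. Let $X^\circ$ be the open set of points with $0<s<f(z)$ and $z$ off the singular lines, and let $\cF=C_c(X^\circ)$. Extending $F\in\cF$ by zero to $\T^2\times\R$, we have
\begin{equation}\label{unfold}
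F([z,s])=\sum_{k\in\Z}F\big(T^kz,s-f^{(k)}(z)\big),
\end{equation}
with a bounded number of non-zero terms. In particular $F\circ S_t\to F$ uniformly as $t\to0$.

Weak convergence of measures on $X$, and on products of such spaces, refers to the one-point compactification of $X^\circ$; the rest of $X$ is sent to the added point. All our limit measures have Lebesgue marginals. So they can also be tested on bounded a.e.\ continuous functions such as $F\circ S_t$.

A \emph{joining} of two flows is an invariant measure on the product with the given marginals. A flow is (two-fold) \emph{simple} if each of its ergodic self-joinings is the product measure or the graph of an automorphism commuting with the flow.

For $H\geq1$ let $G(H,\delta)$ be the set of $z$ such that all points $T^kz$, $|k|\le2H$, are at distance more than $\delta$ from the singular lines. Its complement has measure at most $CH\delta$.

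\begin{Lemma}\label{shadow}
Let $F\in\cF$, and let $H\to\infty$ with $H\delta$ bounded. Then
\[
\Delta_uf^{(k)}(z)=k\ell(u)+o(1),\qquad F([z+u,t])=F([z,t-t\ell(u)])+o(1),
\]
uniformly in $z\in G(H,\delta)$, $|u|\le\delta$, $|k|\le2H$ and $|t|\le H$.
\end{Lemma}

\begin{proof}
The function $f^{(k)}$ is $C^1$ on the segment from $z$ to $z+u$, with gradient $k\int\nabla f+o(H)$. This gives the first formula. In the expansions \eqref{unfold} of the two sides of the second formula, the non-zero terms have $k=t+o(H)$. For these $k$ we have $\Delta_uf^{(k)}(z)=t\ell(u)+o(1)$, and $F$ is uniformly continuous.
\end{proof}

We mostly use this lemma with $H\delta\to0$ and a uniformly distributed $z$. Then $z\in G(H,\delta)$ with high probability, and the terms containing $\ell(u)$ are $o(1)$.

Define the discrepancy
\[
D_n=\sup_R\big|\#\{0\le k<n:k\omega\in R\}-n\Leb(R)\big|,
\]
where $R$ runs over products of two arcs. A piecewise $C^2$ function is an integral of indicators of such sets against a finite signed measure. Hence $|f^{(n)}-n|\le CD_n$ for piecewise $C^2$ roofs. Our conditions on $\omega$ are
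\begin{gather}
D_n=O(n^{1/10}),\tag{D}\label{D}\\
D_n=O(n^{\gamma})\quad\text{for every }\gamma>0.\tag{D$_0$}\label{D0}
\end{gather}
The next lemma is classical; see \cite{KN}.

\begin{Lemma}\label{dioph}
Condition \eqref{D0} holds for almost every $\omega$, and whenever $\alpha,\beta$ are algebraic and $1,\alpha,\beta$ are independent over $\Q$. Condition \eqref{D} holds outside a set of Hausdorff dimension less than two.
\end{Lemma}

\begin{proof}
Put $\bar k=\max(1,|k|)$. Suppose that for some $\tau,c>0$
\begin{equation}\label{mult}
\|k\alpha+l\beta\|\geq c(\bar k\bar l)^{-1-\tau}\quad\text{for all }(k,l)\neq(0,0).
\end{equation}
By the Erd\H{o}s--Tur\'an--Koksma inequality, $D_n\ll1+\sum(\bar k\bar l\|k\alpha+l\beta\|)^{-1}$, summed over $0<\max(|k|,|l|)\le n$. On a dyadic block $\bar k\asymp K$, $\bar l\asymp L$, the numbers $k\alpha+l\beta$ are $\gg(KL)^{-1-\tau}$ apart from each other and from $0$ modulo one. So the block contributes $O((KL)^\tau\log n)$, and $D_n\ll n^{2\tau}\log^3n$.

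For every $\tau>0$, \eqref{mult} holds almost everywhere by the Borel--Cantelli lemma. It holds for the algebraic pairs by a theorem of Schmidt \cite[Chapter VI]{Sch}.

Finally take $\tau=1/21$ and $\delta=(\bar k\bar l)^{-1-\tau}$. If $\bar l\le\bar k$, the set where $\|k\alpha+l\beta\|<\delta$ is covered by $O(\bar k^2/\delta)$ squares of side $\delta/\bar k$. The series $\sum\bar k^{2-s}\delta^{s-1}$ converges for some $s<2$. This bounds the dimension of the exceptional set.
\end{proof}

Pairs with bounded partial quotients form a set of dimension two. So those satisfying \eqref{D} also form a set of dimension two.

Assume \eqref{D}, and let $n$ be uniformly distributed on the integers of $[0,L)$. In a grid of squares of side comparable with $L^{-3/7}$, each square is visited by $T^nz$ with frequency $1+o(1)$ times its area, because $1/7>1/10$. Hence, uniformly in $z$, we can couple $n$ with a uniformly distributed $\zeta\in\T^2$ so that
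\begin{equation}\label{couple}
|T^nz-\zeta|\le L^{-3/7}\quad\text{with high probability as }L\to\infty.
\end{equation}

\begin{Lemma}\label{equi}
Assume \eqref{D} and let $F_0,\dots,F_k\in\cF+\R$. Then, as $L\to\infty$,
\[
\frac1L\int_0^L\prod_iF_i(S_{t+h_i}\xi)\,dt=\int\prod_iF_i\circ S_{h_i}\,d\mu+o(1)
\]
uniformly in $\xi\in X$ and $|h_i|\le L^{2/5}$.
\end{Lemma}

\begin{proof}
Let $\xi=(z,s)$ and $\phi(w)=\int_0^{f(w)}\prod_iF_i([w,r+h_i])\,dr$. The left side is $\E\phi(T^nz)+o(1)$, and the integral on the right is $\E\phi(\zeta)$. The functions $\phi$ are uniformly bounded. Since $2/5<3/7$, Lemma~\ref{shadow} and \eqref{couple} give $\phi(T^nz)=\phi(\zeta)+o(1)$ with high probability.
\end{proof}

\section{Mild mixing}\label{secmild}

In this section $T$ is any ergodic rotation, and $f$ is a piecewise $C^1$ roof satisfying \eqref{weak}.

\begin{Prop}\label{shear}
There is $C_0=C_0(f)$ with the following property. Let $|h_j|\to\infty$ and $t^i_j/h_j\to\theta_i\in[-1,1]$ for $0\le i\le k$. Suppose that the law of $(S_{t^i_j}\xi)_{0\le i\le k}$ under $\mu$ converges to $\Lambda$. Then for every $p\in\R$ and every Borel $\phi:X^{k+1}\to[0,1]$,
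\[
\Big|\int\phi(S_{\theta_0p}\xi_0,\dots,S_{\theta_kp}\xi_k)\,d\Lambda-\int\phi\,d\Lambda\Big|\le C_0|p|.
\]
\end{Prop}

\begin{proof}
By regularity of measures we may assume that $\phi$ is continuous on the compactification. Choose $u_j$ with $\ell(u_j)=-p/h_j$ and $|u_j|\le C|p/h_j|$. The translation $(z,s)\mapsto(z+u_j,s)$ changes $\mu$ by $o(1)$ in total variation. Hence
\[
\int\phi\,d\Lambda=\lim_j\int\phi\big(([z+u_j,s+t^i_j])_i\big)\,d\mu(z,s).
\]
If $z\in G(2|h_j|,|u_j|)$, then by Lemma~\ref{shadow} the integrand is $\phi\big(([z,s+t^i_j+\theta_ip])_i\big)+o(1)$. The remaining points have measure at most $C_0|p|$.
\end{proof}

Call a set $B$ \emph{rigid} along $t_j\to\infty$ if $\mu(B\triangle S_{t_j}B)\to0$. By \cite{FW}, a flow is mildly mixing if and only if all its rigid sets have measure $0$ or $1$.

\begin{Th}\label{mild}
Let $T$ be an ergodic rotation of $\T^2$, and let $f$ be a piecewise $C^1$ roof satisfying \eqref{weak}. Then $T^f$ is mildly mixing.
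\end{Th}

\begin{proof}
Let $t_j\to\infty$. The sets which are rigid along $(t_j)$ form an invariant $\sigma$-algebra $\mathcal A$. Along a subsequence the law of $(\xi,S_{t_j}\xi)$ converges to some $\Lambda$. For $B\in\mathcal A$ we have $1_B(\xi_0)=1_B(\xi_1)$ $\Lambda$-a.e. Proposition~\ref{shear} then gives
\[
\mu(B\triangle S_{-p}B)=\Lambda\{1_B(\xi_0)\neq1_B(S_p\xi_1)\}\le C_0|p|\quad\text{for all }B\in\mathcal A.
\]
Suppose that $\mathcal A$ is non-trivial. The factor flow is ergodic, so almost all its orbits have the same period in $(0,\infty]$. For small $p>0$ its time-$p$ map therefore has almost no fixed points. Take $B\in\mathcal A$ maximal, modulo null sets, with $B\cap S_pB=\emptyset$. Then $B$, $S_pB$ and $S_{-p}B$ cover $X$, so $\mu(B\triangle S_{-p}B)\geq2/3$. This is a contradiction for small $p$.
\end{proof}

In particular $T^f$ is weakly mixing, and $S_p$ is ergodic for every $p\neq0$.

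\section{Time shifts of generic orbits}\label{secshift}

In this section and the next we assume \eqref{D}. The roofs $f$ and $g$ are piecewise $C^2$ with integral one, and $f$ satisfies \eqref{weak}. We write $T^g=(R_t)$ and denote its phase space by $Y$.

Fix an ergodic joining $\rho$ of $T^f$ and $T^g$ which is not the product measure. An ergodic automorphism is disjoint from the identity, so
\begin{equation}\label{noinv}
\rho_p:=(S_p\times\Id)_*\rho\neq\rho\quad\text{for all }p\neq0.
\end{equation}
Being ergodic, $\rho_p$ and $\rho$ are then mutually singular. For $\xi\in X$ and $\eta\in Y$ put
\[
\cE_L(\xi,\eta)=\frac1L\int_0^L\delta_{(S_t\xi,R_t\eta)}\,dt.
\]
A sequence $(\xi_j,\eta_j)$ is \emph{generic along} $L_j\to\infty$ if $\cE_{L_j}(\xi_j,\eta_j)\to\rho$.

\begin{Lemma}\label{sub}
Let $(\xi_j,\eta_j)$ be generic along $L'_j$, and let $L_j\to\infty$ with $L_j=o(L'_j)$. If $t$ is uniformly distributed in $[0,L_j']$, then $\cE_{L_j}(S_t\xi_j,R_t\eta_j)\to\rho$ in probability.
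\end{Lemma}

\begin{proof}
Let $\Phi$ be continuous with $\int\Phi\,d\rho=0$, and let $\Phi_0$ be its ergodic average over a fixed time $L_0$. The expectation of $|\int\Phi\,d\cE_{L_j}(S_t\xi_j,R_t\eta_j)|$ is at most $\int|\Phi_0|\,d\cE_{L_j'}(\xi_j,\eta_j)+o(1)$. This tends to $\int|\Phi_0|\,d\rho$, which is small for large $L_0$.
\end{proof}

The next statement is the main step. It says that only boundedly many shifts of one orbit segment of $T^f$ can be generic together with a given orbit segment of $T^g$.

\begin{Prop}\label{few}
There is $K=K(\rho)\geq2$ with the following property. Suppose that $|h^i_j|\le L_j^{2/5}$ and that $(S_{h^i_j}\xi_j,\eta_j)$ is generic along $L_j$, for each $1\le i\le K$. Then $\min_{i\neq i'}|h^i_j-h^{i'}_j|\to0$.
\end{Prop}

\begin{proof}
We first choose the constants. Fix $p>0$ with $C_0p\le0.1$. Since $\rho_p\perp\rho$, there are a finite partition $\cQ$ of $X$ and sets $B_Q\subset Y$ such that $W=\bigcup_{Q\in\cQ}Q\times B_Q$ satisfies
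\[
\rho(W)>0.9,\qquad\rho_p(W)<0.1.
\]
Put $r=\#\cQ$, $k=100r^2$ and $\cP=\cQ\vee S_{-p}\cQ$. Choose an integer $A\geq2$ so that, for $|t|\le p/A$, the points $\xi$ and $S_t\xi$ lie in different atoms of $\cP$ with probability less than $0.1/k$. Let $K=(2A)^k$.

Suppose that the conclusion fails. Passing to a subsequence, we may assume that each difference $h^i_j-h^{i'}_j$, $i\neq i'$, has a non-zero limit in $[-\infty,\infty]$. A finite limit $p'$ would give $\rho_{p'}=\rho$, contrary to \eqref{noinv}. So all these limits are infinite.

Any set of at least $(2A)^k$ real numbers contains distinct elements $h^0,\dots,h^k$ with
\begin{equation}\label{chain}
|h^l-h^0|\le|h^i-h^0|/A\quad\text{for }0\le l<i\le k.
\end{equation}
Indeed, cut the convex hull of the set into $2A$ equal intervals. By induction, find $h^0,\dots,h^{k-1}$ in the most populated one. Then let $h^k$ be the end of the hull farther from $h^0$.

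Relabel the shifts so that \eqref{chain} holds for each $j$. Pass to a subsequence along which the ratios $(h_j^l-h_j^0)/(h_j^i-h_j^0)$, $l<i$, converge, and along which the empirical measures of
\[
(S_{t+h^0_j}\xi_j,\dots,S_{t+h^k_j}\xi_j,R_t\eta_j),\qquad0\le t\le L_j,
\]
converge. Let $(\xi_0,\dots,\xi_k,\eta)$ be a random point with the limit law. Each pair $(\xi_i,\eta)$ has law $\rho$. By Lemma~\ref{equi}, the law of $(\xi_0,\dots,\xi_k)$ is the limit of the laws of $(S_{h^i_j-h^0_j}\xi)_i$ under $\mu$.

Let $b^i_Q$ be the conditional probability of $\eta\in B_Q$ given the $\cP$-atoms of $\xi_0,\dots,\xi_i$. Martingale differences are orthogonal, so $\sum_{i=1}^k\sum_Q\|b_Q^i-b_Q^{i-1}\|_2^2\le r$. Hence for some $1\le i\le k$
\[
\sum_Q\|b_Q^i-b_Q^{i-1}\|_1\le r/\sqrt k=0.1.
\]
Consider the function
\[
\phi(\xi_0,\dots,\xi_i)=\sum_Q1_Q(\xi_i)\,b_Q^{i-1}(\xi_0,\dots,\xi_{i-1})\in[0,1].
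\]
We have $\E\sum_Q1_Q(\xi_i)b^i_Q=\rho(W)$ and $\E\sum_Q1_Q(S_p\xi_i)b^i_Q=\rho_p(W)$. Therefore
\[
\E\phi(\xi_0,\dots,\xi_i)>0.8,\qquad\E\phi(\xi_0,\dots,\xi_{i-1},S_p\xi_i)<0.2.
\]
Now apply Proposition~\ref{shear} to $\xi_0,\dots,\xi_i$, with $h_j=h^i_j-h^0_j$. Here $\theta_i=1$, and $|\theta_l|\le1/A$ for $l<i$. We get
\[
\E\phi(S_{\theta_0p}\xi_0,\dots,S_{\theta_{i-1}p}\xi_{i-1},S_p\xi_i)>0.7.
\]
By the choice of $A$, removing the first $i$ shifts changes this expectation by at most $0.1$. This is a contradiction.
\end{proof}

\section{Joinings}\label{secjoin}

We keep the assumptions of Section~\ref{secshift}. For $\xi=(z,s)\in X$ and $\eta=(w,r)\in Y$ put $v(\xi,\eta)=z-w$. Along an orbit of the product flow, $v$ changes only by elements of $\Z\omega$. Put
\[
\varphi_v(w)=f(w+v)-g(w),\qquad B(M)=\{0\le m<M^{5/2}:|m\omega|\le1/M\}.
\]
By \eqref{D}, each rectangle $R\subset[-1/M,1/M]^2$ contains $M^{5/2}\Leb(R)+O(M^{1/4})$ of the points $m\omega$, $m\in B(M)$. So if $m$ is uniformly distributed in $B(M)$, then $M\cdot(m\omega)$ tends in law to the uniform distribution on $[-1,1]^2$. Here $m\omega$ is represented by the nearest vector to $0$.

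\begin{Lemma}\label{values}
Let $M_j\to\infty$ be integers, let $(\xi_j,\eta_j)$ be generic along $M_j^6$, and let $v_j=v(\xi_j,\eta_j)$. Let $\zeta\in\T^2$ and $m_1,\dots,m_K\in B(M_j)$ be independent and uniformly distributed. Then
\[
\min_{i\neq i'}\big|\varphi_{v_j}^{(m_i)}(\zeta)-\varphi_{v_j}^{(m_{i'})}(\zeta)\big|\to0\quad\text{in probability.}
\]
\end{Lemma}

\begin{proof}
We drop the index $j$ and write $\xi=(w+v,s)$, $\eta=(w,r)$. At the time $t_n=g^{(n)}(w)-r$ the orbit is at
\begin{equation}\label{position}
S_{t_n}\xi=[T^nw+v,\ s-r-\varphi_v^{(n)}(w)],\qquad R_{t_n}\eta=[T^nw,0].
\end{equation}
Let $n$ be uniformly distributed on the integers of $[0,M^6)$. By \eqref{couple}, couple it with $\zeta$ so that $|T^nw-\zeta|\le M^{-18/7}$ with high probability. Take the $m_i$ independent of $(n,\zeta)$, and put
\[
\tau=s-r-\varphi_v^{(n)}(w),\qquad h^i=-\varphi_v^{(m_i)}(T^nw),\qquad L=M^{3/4}.
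\]
By \eqref{D}, $\tau=O(M^{3/5})=o(L)$ and $h^i=O(M^{1/4})=o(L^{2/5})$.

The gaps $t_{n+1}-t_n$ are bounded above and below, and $t_n/n\to1$ uniformly. The laws of $n+m_i$ and $n$ are $o(1)$ apart in total variation. So Lemma~\ref{sub} shows that $\cE_L(S_{t_{n+m_i}}\xi,R_{t_{n+m_i}}\eta)\to\rho$ in probability. By \eqref{position}, the starting point of this segment is
\[
\big([T^{n+m_i}w+v,\ \tau+h^i],\ [T^{n+m_i}w,0]\big).
\]
With high probability $|T^{n+m_i}w-\zeta|\le2/M$. Apply Lemma~\ref{shadow} with $H=2L$ and $\delta=2/M$, to $f$ at $\zeta+v$ and to $g$ at $\zeta$. It allows us to replace $T^{n+m_i}w$ by $\zeta$. Thus for each $i$
\[
\cE_L\big(S_{h^i}[\zeta+v,\tau],\ [\zeta,0]\big)\to\rho\quad\text{in probability.}
\]
Proposition~\ref{few} gives $\min_{i\neq i'}|h^i-h^{i'}|\to0$ in probability. Finally, since $5/2<18/7$, Lemma~\ref{shadow} gives $h^i=-\varphi_v^{(m_i)}(\zeta)+o(1)$ with high probability.
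\end{proof}

\begin{Th}\label{main}
Assume \eqref{D}. Let $f,g$ be piecewise $C^2$ roofs with $\int f=\int g$, and let $f$ satisfy \eqref{weak}. Let $\rho$ be an ergodic joining of $T^f$ and $T^g$ other than the product measure. Then there are $v\in\T^2$ and a measurable $\psi:\T^2\to\R$ such that
\begin{equation}\label{cohom}
f(w+v)-g(w)=\psi(w)-\psi(Tw)\quad\text{a.e.,}
\end{equation}
and $\rho$ is the graph of the isomorphism $[w,r]\mapsto[w+v,r+\psi(w)]$. In particular, $T^f$ is simple.
\end{Th}

\begin{proof}
By the theorems of Birkhoff and Egorov, there is a compact set $Z\subset X\times Y$ with $\rho(Z)>0$ on which $\cE_L\to\rho$ uniformly. Let $V=v(Z)$. We claim that
\begin{equation}\label{wander}
V\cap(V+j\omega)=\emptyset\quad\text{whenever $|j|$ is large enough.}
\end{equation}

Otherwise there are $v,v'\in V$ with $v'=v+j\omega$, along a sequence with $|j|\to\infty$. Put $M=A|j|$, where the integer constant $A$ is so large that $G(|j|,1/M)$ has measure at least $1/2$. Take $\zeta\in\T^2$ and $m_1,\dots,m_{K^2}\in B(M)$ independent and uniformly distributed.

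Fix $\vep>0$. By Lemma~\ref{values}, with high probability any $K$ of the numbers $\varphi_v^{(m_i)}(\zeta)$ include two at distance less than $\vep$. All these numbers are then covered by $K-1$ intervals of length $2\vep$. The same holds for $v'$. By the pigeonhole principle, with high probability two of the $K^2$ differences
\begin{equation}\label{diff}
\varphi_{v'}^{(m_i)}(\zeta)-\varphi_v^{(m_i)}(\zeta)=f^{(j)}(\zeta+v+m_i\omega)-f^{(j)}(\zeta+v)
\end{equation}
are at distance at most $4\vep$. The equality in \eqref{diff} is the cocycle identity.

On the other hand, $\zeta+v\in G(|j|,1/M)$ with probability at least $1/2$. On this event, by Lemma~\ref{shadow}, the numbers \eqref{diff} equal $j\ell(m_i\omega)+o(1)$. The variables $|j|\ell(m_i\omega)$ are independent of $\zeta$ and of each other. Since $\ell\neq0$, they have a common non-atomic limit law. For small $\vep$ this is a contradiction, and \eqref{wander} follows.

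By ergodicity, $v(\xi,\eta)\in V+\Z\omega$ almost surely. By \eqref{wander} there is a least $j\in\Z$ with $v(\xi,\eta)+j\omega\in V$. The resulting point of $V$ is an invariant Borel function of $(\xi,\eta)$, so it equals a constant $v$ almost surely. Hence, for $\rho$-a.e.\ $(\xi,\eta)$ with $\eta=(w,r)$, there is a unique real number $\lambda(\xi,\eta)$ such that $\xi=[w+v,r+\lambda(\xi,\eta)]$. If $R_t\eta$ lies over $T^nw$, then
\begin{equation}\label{lam}
\lambda(S_t\xi,R_t\eta)=\lambda(\xi,\eta)-\varphi_v^{(n)}(w).
\end{equation}
The least median of the conditional law of $\lambda$ given $\eta$ satisfies the same equation. Its difference with $\lambda$ is invariant, hence constant. So $\lambda$ is a function of $\eta$ alone. By \eqref{lam} it has the form $\psi(w)$, and \eqref{cohom} holds.
\end{proof}

\section{Finite extensions}\label{secfej}

Let $H_f$ be the group of $v\in\T^2$ for which $\Delta_vf$ is a measurable coboundary. For $v\in H_f$ fix a solution $\psi_v$ of \eqref{cohom} with $g=f$. It is unique up to a constant. Let $C_v$ be the corresponding automorphism of $T^f$. Under the assumptions of Theorem~\ref{main}, the centralizer of $T^f$ consists of the maps $S_pC_v$, and its quotient by the flow is $H_f/\Z\omega$.

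We now show that $H_f$ is countable. For flows with Ratner's property, the corresponding fact was proved in \cite{KL}.

\begin{Prop}\label{countable}
If $T$ is ergodic and $f$ is piecewise $C^1$ and satisfies \eqref{strong}, then $H_f$ is countable.
\end{Prop}

\begin{proof}
Suppose not. The pairs $(v,\psi_v)$ lie in a separable metric space, with convergence in measure in the second coordinate. So one of them is a limit of others. Taking differences, we obtain a sequence of non-zero vectors $u\to0$ such that $\Delta_uf^{(n)}\to0$ in measure, uniformly in $n$. By symmetry we may assume $|u_2|\le u_1$.

Let $U_n=\bigcup_{0\le k<n}([-u_1,0)-k\alpha)$, and take the least $n$ with $\Leb(U_n)\geq1/(4N)$. Then $nu_1\geq1/(4N)$, and eventually $\Leb(U_n)\le1/(2N)$. Suppose that an arc of length $u_1$ contains $r$ of the points $k\alpha$, $0\le k<n$. Then $r$ integers $d$ with $|d|<n$ satisfy $\|d\alpha\|\le u_1$. So each point of $U_n$ lies in at least $r$ of the arcs $[-2u_1,u_1]-k\alpha$, $-n<k<2n$. It follows that $r\le36Nnu_1$.

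Write $\Delta_uf^{(n)}=nu_1(P_1+P_2)$, where $nu_1P_1=\Delta_{(u_1,0)}f^{(n)}$. Then $P_1+P_2\to0$ in measure. By \eqref{jumps} and the bound on $r$, the functions $P_1$ are uniformly bounded. They equal $\int f_x+o(1)$ whenever $x\notin\bigcup_i(x_i+U_n)$. Thus
\begin{equation}\label{lower}
\liminf\|P_1\|_1\geq\frac12\Big|\int f_x\Big|>0.
\end{equation}

The jumps of $f$ across horizontal lines have bounded variation in $x$. So the analogue of \eqref{jumps} in the variable $y$ gives $\|\Delta_{(t,0)}P_2\|_1\le C|t|+o(1)$. Since $P_1$ is bounded and $P_1+P_2\to0$ in measure, the same estimate holds for $P_1$. Hence $\|P_1-E_\delta P_1\|_1\le C\delta+o(1)$. For fixed $\delta$ we also have
\[
|E_\delta P_1|\le\frac{2\|f^{(n)}-n\|_\infty}{n\delta}\to0.
\]
For small $\delta$ this contradicts \eqref{lower}.
\end{proof}

\begin{Th}\label{fej}
Assume \eqref{D}, and let $f$ be a piecewise $C^2$ roof satisfying \eqref{strong}. Let $(R_t)$ be any ergodic flow on a standard probability space $(Y,\nu)$. Then every ergodic joining $\rho$ of $T^f$ and $(R_t)$ is either $\mu\otimes\nu$ or a finite extension of $\nu$.
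\end{Th}

\begin{proof}
Let $\rho=\int\rho_\eta\otimes\delta_\eta\,d\nu(\eta)$ be different from $\mu\otimes\nu$. Let $\Omega$ be the set of points which are generic for $\rho$ with respect to the functions $(F\circ S_q)\otimes1_B$. Here $q\in\Q$, $F$ runs over a countable dense subset of $\cF$, and $B$ runs over a countable generating algebra. Then $\rho(\Omega)=1$. By uniform continuity along the flow, genericity extends to all real $q$. So if both $(\xi,\eta)$ and $(S_p\xi,\eta)$ lie in $\Omega$, then $\rho_p=\rho$, and $p=0$ as in \eqref{noinv}. Thus almost every $\rho_\eta$ is carried by a set which meets each orbit of $T^f$ at most once.

The self-joining $\int\rho_\eta\otimes\rho_\eta\,d\nu$ is not $\mu\otimes\mu$, since otherwise $\int F\,d\rho_\eta$ would have zero variance for every $F$. By Theorem~\ref{main} and Proposition~\ref{countable}, there is $v\in H_f$ such that this self-joining gives positive mass to $\{(\xi,S_pC_v\xi):\xi\in X,\ p\in\R\}$. By Fubini's theorem, $\rho_\eta$ gives positive mass to a single orbit, for a set of $\eta$ of positive measure. These $\rho_\eta$ have atoms. By ergodicity $\rho_\eta(\{\xi\})$ is then a positive constant for $\rho$-a.e.\ $(\xi,\eta)$, which is the assertion.
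\end{proof}

Condition \eqref{strong} cannot be replaced here by \eqref{weak}. A roof which depends only on $x$ gives a flow having a non-trivial factor with infinite fibres.

\begin{Example}
Assume \eqref{D}, and let $f=a\{x\}+b\{y\}+c$ with $ab\neq0$. Clearly $H_f\supset\Z\alpha\times\Z\beta$. Conversely, let $v\in H_f$. The function $\Delta_{(t,0)}\Delta_{(0,t')}\psi_v$ is $T$-invariant, hence constant. This constant is a measurable additive function of $t\in\T$, hence zero. So $\psi_v=\psi_1(x)+\psi_2(y)$. Since an integrable coboundary has mean zero,
\[
\psi_1(x)-\psi_1(x+\alpha)=a(\{x+v_1\}-\{x\}).
\]
Thus $e(\psi_1/a)$ is an eigenfunction with eigenvalue $e(-v_1)$, and $v_1\in\Z\alpha$. In the same way $v_2\in\Z\beta$. So the centralizer of $T^f$ is $\R\times\Z$.

By Veech's theorem (see \cite{JR}), every non-trivial factor of a simple flow is the quotient by a compact subgroup of the centralizer. This subgroup is finite by Theorem~\ref{fej}, hence trivial. So $T^f$ has no proper non-trivial factors.
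\end{Example}

\section{Mixing}\label{secmix}

Say that $\omega$ satisfies condition (S) if there is $c>0$ with the following property. For every $K$ there is $\vep>0$ such that, for all large $m$, there are numbers $Q_1,\dots,Q_K$ with
\[
Q_1\geq m^\vep,\qquad Q_{i+1}\geq m^\vep Q_i,
\]
which either are all denominators of convergents of $\alpha$ and satisfy $\|mQ_i\alpha\|\geq c$, or are all denominators of convergents of $\beta$ and satisfy $\|mQ_i\beta\|\geq c$.

\begin{Th}\label{mixing}
Assume \eqref{D0} and \textup{(S)}. Then $T^f$ is mixing for every piecewise $C^2$ roof $f$ satisfying \eqref{strong}.
\end{Th}

The proof uses the following lemma, stated under the assumptions of the theorem.

\begin{Lemma}\label{visible}
There is $c_1=c_1(f,c)>0$ such that the following holds for every $\vep>0$ and all large $m$. Let $Q\geq m^\vep$ be a denominator of $\alpha$ with $\|N!\,mQ\alpha\|\geq c$. Then there are $n\le Q$ and $u=(u_1,0)$, $0<u_1\le1/Q$, such that the function $\Xi=f^{(n)}\circ T^m-f^{(n)}$ satisfies $|\Delta_u\Xi|\le1/c_1$ everywhere, and $|\Delta_u\Xi|\geq c_1$ on a proportion at least $c_1$ of every horizontal interval of length $m^{\vep/6}/Q$.
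\end{Lemma}

\begin{proof}
Note that $Q=O(m)$, because $\|Q\alpha\|\le1/Q$. Put $d_i=\int J_i$ and $\zeta_i=e(-Qx_i)$. The polynomial $\prod_i(1-\zeta/\zeta_i)=1+\sum_{j=1}^Nb_j\zeta^j$ vanishes at each $\zeta_i$, and $\sum|b_j|\le2^N$. Multiplying these relations by $d_i$ and adding, we find $1\le j\le N$ such that
\[
d:=\sum_id_i\zeta_i^j\quad\text{satisfies}\quad|d|\geq2^{-N}\Big|\int f_x\Big|>0.
\]
Let $u_1=1/(2jQ)$ and $n=\lfloor\vep_0Q\rfloor$, with a small constant $\vep_0$. The points $k\alpha$, $0\le k<Q$, are $1/(2Q)$-separated. So \eqref{jumps} shows that $\Delta_u\Xi$ is bounded in terms of $f$ alone.

Fix $y$ and an interval $I$ of length $m^{\vep/6}/Q$. We integrate \eqref{jumps} against $e(-jQx)$ over $I$. The first term contributes $o(|I|)$, and so do the jumps near the ends of $I$. Any other jump at $x_i-k\alpha\in I$ contributes
\[
Q^{-1}\kappa\,\zeta_i^j\,e(jkQ\alpha)\,J_i(y+k\beta),\quad\text{where }\kappa=\int_{-1/(2j)}^0e(-jt)\,dt,\quad|\kappa|=\frac1{\pi j}.
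\]
Here $e(jkQ\alpha)=1+O(\vep_0)$. The number of $k<n$ with $x_i-k\alpha\in I$ is $n|I|+O(D_n)$, and the sum of $J_i(y+k\beta)$ over these $k$ is $n|I|d_i+O(D_n)$. By \eqref{D0}, $D_n=o(n|I|)$. Therefore, uniformly in $y$ and $I$,
\[
\frac1{|I|}\int_I\Delta_uf^{(n)}(x,y)\,e(-jQx)\,dx=\vep_0\kappa d+O(\vep_0^2)+o(1).
\]
Apply this also to $I+m\alpha$ and $y+m\beta$. We see that the mean of $\Delta_u\Xi\cdot e(-jQx)$ over $I$ is
\[
\vep_0\kappa d\,(e(jmQ\alpha)-1)+O(\vep_0^2)+o(1).
\]
Since $\|jmQ\alpha\|\geq c/N!$, this is bounded away from zero if $\vep_0$ is small. As $\Delta_u\Xi$ is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
Let $F,F'\in\cF$ be real, with $\int F\,d\mu=0$ and $\|F\|_2=1$. Write $\int F\cdot F\circ S_h\,d\mu=\int e^{i\theta h}\,d\sigma(\theta)$. By weak mixing, the probability measure $\sigma$ has no atoms.

Fix $K$ and the corresponding $\vep$ from (S). Let $t\to\infty$ and $m=\lfloor t\rfloor$, and apply (S) to $N!\,m$. By symmetry we may assume that $Q_1,\dots,Q_K$ are denominators of $\alpha$. Put
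\[
\Phi(\theta,z)=e^{i\theta f^{(m)}(z)},\qquad\delta=m^{-\vep/2}.
\]
In the rest of this proof, norms of functions of $(\theta,z)$ are taken in $L^2(\sigma\otimes\Leb)$.

\emph{Step 1.} We show that
\begin{equation}\label{step1}
\Big|\int F\circ S_t\cdot F'\,d\mu\Big|\le C\|E_\delta\Phi\|+o(1).
\end{equation}
Let $u$ be uniformly distributed in $[0,\delta]\times\{0\}$, and put $h_u=\Delta_uf^{(m)}$. By \eqref{D0}, both $h_u$ and $f^{(m)}-m$ are $O(m^{\vep/20})$. For $\xi=(z,s)$ and $s'=s+t-f^{(m)}(z+u)$ we have
\[
[z+u,s+t]=[T^mz+u,s'],\qquad S_{t-h_u(z)}\xi=[T^mz,s'].
\]
Translation by $u$ changes $\mu$ and $F'$ by $o(1)$. So Lemma~\ref{shadow}, applied at $T^mz$, gives
\[
\int F\circ S_t\cdot F'\,d\mu=\int WF'\,d\mu+o(1),\quad\text{where }W(\xi)=\E_uF(S_{t-h_u(z)}\xi).
\]

Let $L=m^{\vep/4}$. With high probability in $z$, for all $u$ and all $0\le k\le CL$,
\[
h_u(T^kz)-h_u(z)=\Delta_uf^{(k)}(T^mz)-\Delta_uf^{(k)}(z)=o(1).
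\]
For such $z$ we have $W(S_r\xi)=\E_uF(S_{r+t-h_u(z)}\xi)+o(1)$ for $0\le r\le L$. Since $h_u=o(L^{2/5})$, Lemma~\ref{equi} gives
\begin{align*}
\frac1L\int_0^LW(S_r\xi)^2\,dr&=\E_{u,u'}\int e^{i\theta(h_u(z)-h_{u'}(z))}\,d\sigma+o(1)\\
&=\int|E_\delta\Phi(\theta,z)|^2\,d\sigma+o(1).
\end{align*}
Integrating over $\xi$ and using the invariance of $\mu$, we obtain \eqref{step1}.

\emph{Step 2.} For $Q\in\{Q_1,\dots,Q_K\}$ put $\delta_1=m^{-\vep/3}/Q$ and $\delta_2=m^{\vep/3}/Q$. The operator $E_{\delta_1}-E_{\delta_2}$ is a Fourier multiplier in $x$, bounded by $2$. It is uniformly $o(1)$ at frequencies whose modulus is outside $(Qm^{-\vep/2},Qm^{\vep/2})$. These $K$ ranges are disjoint, and $\|\Phi\|=1$. So we can choose $Q$ with
\[
\|E_{\delta_1}\Phi-E_{\delta_2}\Phi\|^2\le4/K+o(1).
\]
Let $\Psi=E_{\delta_2}\Phi$. Then $|\Psi|\le1$, and $\Psi$ is $2/\delta_2$-Lipschitz in $x$. Since $\delta_2=o(\delta)$, we have $\|E_\delta\Phi\|\le\|\Psi\|+o(1)$.

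Take $n$, $u$ and $\Xi$ from Lemma~\ref{visible}. The cocycle identity gives $\Phi\circ T^n=e^{i\theta\Xi}\Phi$. Since $n\delta_1\to0$, the function $\Xi$ varies by $o(1)$ on $[x,x+\delta_1]\times\{y\}$ with high probability. Applying $E_{\delta_1}$, we get
\[
\|\Psi\circ T^n-e^{i\theta\Xi}\Psi\|\le CK^{-1/2}+o(1).
\]
Translation by $u$ changes $\Psi$ by $o(1)$ uniformly. Comparing the last estimate with its translate, we obtain
\begin{equation}\label{step2}
\|(e^{i\theta\Delta_u\Xi}-1)\Psi\|^2\le C/K+o(1).
\end{equation}

For $\tau>0$ let
\[
\omega_\sigma(\tau)=\sup_{c_1\le|p|\le1/c_1}\sigma\{\theta:|e^{i\theta p}-1|<\tau\}.
\]
Since $\sigma$ has no atoms, $\omega_\sigma(\tau)\to0$ as $\tau\to0$. At every $z$ with $|\Delta_u\Xi(z)|\geq c_1$,
\[
\int|e^{i\theta\Delta_u\Xi}-1|^2|\Psi|^2\,d\sigma\geq\tau^2\Big(\int|\Psi|^2\,d\sigma-\omega_\sigma(\tau)\Big).
\]
The function $\int|\Psi|^2d\sigma$ varies by $o(1)$ on horizontal intervals of length $m^{\vep/6}/Q$. So Lemma~\ref{visible} and \eqref{step2} yield
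\[
c_1\|\Psi\|^2\le\omega_\sigma(\tau)+\frac{C}{\tau^2K}+o(1).
\]
The constants here do not depend on $K$ or $\tau$. Insert this in \eqref{step1}, and let $t\to\infty$, then $K\to\infty$, then $\tau\to0$.
\end{proof}

It remains to verify (S). In the quadratic case we use the Subspace Theorem \cite[Chapter VI]{Sch}: if $L_1,\dots,L_4$ are independent linear forms in four variables with algebraic coefficients and $\tau>0$, then the integer solutions of $\prod|L_i(\mathbf n)|<|\mathbf n|^{-\tau}$ lie in finitely many rational hyperplanes. The argument is in the spirit of the theorem of Senge and Straus \cite{SS} on integers with few digits in two bases.

\begin{Prop}\label{arith}
Conditions \eqref{D0} and \textup{(S)} hold for almost every $\omega$, and for every pair of quadratic irrationals generating different fields.
\end{Prop}

\begin{proof}
By Lemma~\ref{dioph} only (S) is in question. Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_n/q_n$. Put $\theta_{-1}=1$ and $\theta_n=|q_n\alpha-p_n|$, so that $\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1}$.

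\emph{Almost every $\omega$.} Call $m$ \emph{sparse} for $\alpha$ if fewer than $c\log m$ indices $n$ satisfy $\|m\theta_n\|\geq c$. An interval $[Y,m^\vep Y]$ contains at most $3\vep\log m+2$ denominators. So (S) holds, with $\vep=c/(4K)$, provided that no large $m$ is sparse for both $\alpha$ and $\beta$.

Let $\mathcal G_A$ be the set of $\alpha$ with $\sum_{i\le n}a_i^{1/3}\le An$ for all $n$. By the ergodic theorem for the Gauss map, $\bigcup_A\mathcal G_A$ has full measure. We show that for small $c=c(A)$ and large $m$
\begin{equation}\label{sparse}
\Leb\{\alpha\in\mathcal G_A:m\text{ is sparse for }\alpha\}\le m^{-2/3}.
\end{equation}
The Borel--Cantelli lemma on $\mathcal G_A\times\mathcal G_A$ then finishes the proof.

Let $\nu=O(\log m)$ be the last index with $m\theta_\nu\geq1$. Let $k_n$ be the integer nearest to $m\theta_n$, and put
\[
b_n=k_{n-1}-a_{n+1}k_n-k_{n+1},\qquad0\le n<\nu.
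\]
We have $k_{-1}=m$ and $1\le k_{n+1}\le k_n$. So, by division with remainder, the data $\nu,k_0,b_0,\dots,b_{\nu-1}$ determine $a_1,\dots,a_\nu$. Moreover $q_{\nu+2}>m/2$ and $a_i\le(Ai)^3$. Hence the data confine $\alpha$ to an interval of length at most $q_\nu^{-2}\le m^{-2+o(1)}$.

Next, $|b_n|\le a_{n+1}(\|m\theta_{n-1}\|+\|m\theta_n\|+\|m\theta_{n+1}\|)$. If $m$ is sparse, H\"older's inequality gives
\[
\sum_{n<\nu}|b_n|^{1/4}\le(A\nu)^{3/4}\big(O(c\log m)\big)^{1/4}\le c'\log m,
\]
where $c'\to0$ as $c\to0$. For any $\lambda>0$, the number of such integer sequences is at most $m^{\lambda c'}\big(\sum_{b\in\Z}e^{-\lambda|b|^{1/4}}\big)^\nu$. Take $\lambda$ large and then $c$ small. The number of choices of $\nu$ and $(b_n)$ is then at most $m^{1/4}$. There are at most $m+1$ choices of $k_0$, and \eqref{sparse} follows.

\emph{Quadratic pairs.} Let $A$ bound the partial quotients of $\alpha$ and $\beta$, and put $c=1/(A+3)$. Fix $0<\vep\le1/8$. We claim that for all large $m$ the interval $[m^{1-4\vep},m^{1-\vep}]$ contains a denominator $Q$ of $\alpha$ with $\|mQ\alpha\|\geq c$, or a denominator $Q$ of $\beta$ with $\|mQ\beta\|\geq c$. Applied with $\vep=8^{-i}$ for $1\le i\le2K$, this gives (S).

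Suppose that the claim fails for infinitely many $m$. Let $\eta_n$ be $mq_n\alpha$ minus the nearest integer. For $q_n$ in the interval we have $|\eta_n|<c$. So within this range the integers $\eta_{n+1}-a_{n+1}\eta_n-\eta_{n-1}$ vanish. Hence, within this range,
\[
\eta_n=\lambda q_n+k(q_n\alpha-p_n),\quad\text{where }k=\pm(q_n\eta_{n+1}-q_{n+1}\eta_n)\in\Z .
\]
The lower end of the range gives $k=O(m^{1-4\vep})$, and then the upper end gives $\lambda=O(m^{-1+\vep})$. Consecutive denominators are coprime, so $\lambda\equiv(m-k)\alpha$ modulo one.

The same argument applies to $\beta$. We obtain integers $m_1,m_2,l_1,l_2$ with
\[
m_i=m+O(m^{1-4\vep}),\qquad|m_1\alpha-l_1|+|m_2\beta-l_2|=O(m^{-1+\vep}).
\]
The product of the four forms $m_1$, $m_1-m_2$, $m_1\alpha-l_1$, $m_2\beta-l_2$ is $O(m^{-2\vep})$. So infinitely many of the vectors $(m_1,l_1,m_2,l_2)$ lie in one rational hyperplane. This hyperplane contains their limit direction $(1,\alpha,1,\beta)$. Since $1,\alpha,\beta$ are independent over $\Q$, its equation is $m_1=m_2$.

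Thus $|m_1\omega|=O(m^{-7/8})$. The points $jm_1\omega$, $0\le j<m^{1/4}$, lie in a square of area $O(m^{-5/4})$. So $D_n\gg n^{1/5}$ for $n=\lceil2m^{5/4}\rceil$, contrary to \eqref{D0}.
\end{proof}

\section{A flow which is not simple}\label{seccounter}

In this section we show that Theorem~\ref{main} does not extend to all ergodic rotations, even under \eqref{strong}.

\begin{Th}\label{counter}
There are an ergodic rotation $T$ of $\T^2$ and a function $g\in C^\infty(\T^2)$ with $|g|<1/2$ such that the special flow under $f=1+\{2x\}+\{2y\}+g$ has an ergodic self-joining which is two-to-one over the first coordinate.
\end{Th}

\begin{proof}
Let $f_0=1+\{2x\}+\{2y\}$. It is invariant under translation by $\mathbf b=(1/2,0)$ and by $\mathbf c=(0,1/2)$. We choose inductively step functions $\chi_k:\T\to\{0,1\}$, functions $\Psi_k\in C^\infty(\T^2)$, integers $1=n_0<n_1<\dots$, and non-empty open sets $U_k$ with $\overline{U_k}\subset U_{k-1}$, starting from $U_0=\T^2$.

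Put $\kappa_k=\sum_{l\le k}\chi_l$, $\Sigma_k=\sum_{l\le k}\Psi_l$ and $h_k(z)=z+\kappa_k(x)\mathbf c$. For $\omega\in U_k$, ergodic or not, put
\[
f_k=f_0+\Sigma_k\circ T-\Sigma_k,\qquad T_k=h_k\circ T\circ h_k.
\]
Then $T_kz=Tz+\phi_k(x)\mathbf c$, where $\phi_k(x)=\kappa_k(x+\alpha)-\kappa_k(x)\in\Z/2\Z$. The formula
\[
\Theta_k[z,s]=[h_k(z),s+\Sigma_k(z)]
\]
defines an isomorphism from $T^{f_k}$ to the special flow over $T_k$ under $f_0$. We regard $\Theta_k$ and $\Theta_k^{-1}$ as maps of $\T^2\times[0,4]$ to itself, constant outside the phase space, and we fix a complete metric for convergence in measure. On $\T^2\times\Z/2\Z$ define
\[
\widetilde T_k(z,i)=\big(T_kz,\ i+\phi_k(x+\tfrac12)-\phi_k(x)\big).
\]
Enumerate the non-trivial characters of this group. For all $\omega\in U_k$ we require:
\begin{itemize}
\item[(a)] $\|f_k-f_{k-1}\|_{C^k}<2^{-k-1}$, and $\Leb\{\phi_k\neq\phi_{k-1}\}<2^{-k}/n_{k-1}$;
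\item[(b)] $\Theta_k^{\pm1}$ is within $2^{-k}$ of $\Theta_{k-1}^{\pm1}$;
\item[(c)] $\big\|n_k^{-1}\sum_{j<n_k}F\circ\widetilde T_k^j\big\|_1<1/k$ for the first $k$ characters $F$.
\end{itemize}

For the inductive step, choose $\omega^*=(p/q,p'/2^r)\in U_{k-1}$ with $q,p'$ odd and $r\geq1$. Then $m\omega^*=\mathbf c$ for $m=2^{r-1}q$. Let $\chi_k(x)=1_{[0,1/4)}(\{Aqx\})$ with $A$ odd. As $A\to\infty$, the function $(-1)^{\chi_k(x+1/2)-\chi_k(x)}$ tends weakly to zero. So we can fix $A$ such that the first $k$ characters have mean of modulus less than $1/k$ on each of the two sets
\begin{equation}\label{comp}
\{(z,i):i+\kappa_k(x+\tfrac12)-\kappa_k(x)\equiv\text{const}\pmod 2\}.
\end{equation}

Take for a moment $\omega=\omega^*$ and $\Psi_k=\chi_kf_0^{(m)}$. Both $\chi_k$ and $\Psi_k$ are then $T$-invariant, so $f_k=f_{k-1}$ and $T_k=T_{k-1}$. Also $\Theta_k=\Theta_{k-1}$. Indeed, $T_{k-1}^m$ is the translation by $\mathbf c$, and therefore $[z+\mathbf c,s+f_0^{(m)}(z)]=[z,s]$ in the flow over $T_{k-1}$. Now replace $\Psi_k$ by a smooth $T$-invariant function, so close to it in measure that (b) holds at $\omega^*$.

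With these functions fixed, all the maps above depend continuously in measure on $\omega$. So (a) and (b) hold near $\omega^*$. Choose an ergodic $\omega$ in this neighbourhood. For this $\omega$ the map $T_k$ is ergodic, and the ergodic components of $\widetilde T_k$ are the two sets \eqref{comp}. So (c) holds for some $n_k>n_{k-1}$. By continuity, (a)--(c) hold on a small open set $U_k$ with $\overline{U_k}\subset U_{k-1}$.

Take $\omega\in\bigcap_kU_k$. By (a), $f_k\to f=f_0+g$ with $g$ as required, and $\phi_k\to\phi$ almost everywhere. Let $\widehat Tz=Tz+\phi(x)\mathbf c$, and define $\widetilde T$ in the same way from $\phi$. By (b), the graph measures of the $\Theta_k$ converge to a measure which is a graph over both coordinates. The time-$t$ maps of the flows on both sides converge in measure, so this limit is a joining. Hence $T^f$ is isomorphic to the special flow $\widehat T^{f_0}$.

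By (a), the first $n_k$ iterates of $\widetilde T$ and $\widetilde T_k$ agree outside a set of measure $O(2^{-k})$. By (c), every non-trivial character has zero conditional expectation on the $\widetilde T$-invariant sets. So $\widetilde T$ is ergodic. Hence so are $\widehat T$, $T^f$ and $T$.

The maps $(z,i)\mapsto z$ and $(z,i)\mapsto z+\mathbf b+i\mathbf c$ are factor maps from $\widetilde T$ to $\widehat T$, and $f_0$ has the same pull-back under both. They realize the special flow over $\widetilde T$ under $f_0$ as an ergodic self-joining of $\widehat T^{f_0}$ with two-point fibres.
\end{proof}

\section{Remarks}\label{secrem}

A mixing flow with the finite extension property of Theorem~\ref{fej} is mixing of all orders \cite{RT}. So all the flows in Theorem~\ref{mixing} are mixing of all orders. Mixing does not extend to every ergodic rotation: \cite{FL10} gives non-mixing flows under linear roofs when $\alpha$ and $\beta$ have infinitely many common denominators.

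The exponent $1/10$ in \eqref{D} has not been optimized. The following questions remain open.

\vspace{1ex}

1) \emph{Does Theorem~\ref{main} hold for every Diophantine vector, or for every ergodic pair with bounded partial quotients?} Our proof needs the time shifts to be a small power of the length of the orbit segment, and this is where \eqref{D} enters.

\vspace{1ex}

2) \emph{Does Theorem~\ref{fej} hold for every ergodic rotation?} The joining in Theorem~\ref{counter} has finite fibres, so it does not decide this.

\end{document}
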